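# Mixing by Stochastic Point Vortices: the Singular Kernel, Large Systems, and the Dissipation Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a passive scalar carried by $N$ interacting point vortices on the two-dimensional torus, each driven by an independent Brownian motion. We prove exponential mixing for the singular Biot–Savart kernel, at an explicit rate that is uniform in the molecular diffusivity and in the regularization of the kernel. At fixed viscosity, vortices of intensities $\pm N^{-\alpha}$ mix uniformly in $N$ if and only if $\alpha\le 1/2$. We also find the time scale on which a small diffusivity $\kappa$ dissipates the scalar. It is $|\ln\kappa|^{1/2}$, which is shorter than for any uniformly Lipschitz velocity field.

## 1. Introduction and the main results

This paper concerns the long-time behavior of a scalar transported by noisy point vortices, the standard particle approximation to the Navier–Stokes equations ([8], [13]). Exponential mixing is known for several classes of spatially regular random flows ([10], [4], [3], [6], [9], [17]). The closest earlier result is due to Shi [18], who proved it for vortices whose kernel is regularized at a fixed scale, without molecular diffusion, and with a rate that depends on the regularization and on the number of vortices. Three problems are posed in [18]: to treat the singular kernel, to establish enhanced dissipation, and to identify the scalings under which mixing survives as the number of vortices grows. We solve the first two, and we solve the third for vortices of equal strength and viscosity bounded from below. We first describe the model.

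Let $\mathbb T^2=\mathbb R^2/(2\pi\mathbb Z)^2$. Integrals over tori are taken with respect to the normalized Lebesgue measure, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$, and $e_k(x)=e^{ik\cdot x}$. For $0\le\varepsilon\le1$, put
$$G=\frac1{2\pi}\sum_{k\ne0}\frac{e^{-\varepsilon^2|k|^2}}{|k|^2}e_k,\qquad K=-\nabla^\perp G,\qquad \nabla^\perp=(-\partial_2,\partial_1).$$
For $\varepsilon=0$, $K$ is the Biot–Savart kernel. For $\varepsilon>0$ it is, up to normalization, the kernel of [18]. Given a viscosity $\nu>0$ and real intensities $\gamma_1,\dots,\gamma_N$, not all zero, the vortices satisfy
$$dZ^i_t=\sum_{j\ne i}\gamma_jK(Z^i_t-Z^j_t)\,dt+\sqrt{2\nu}\,dW^i_t,\qquad 1\le i\le N.\tag{1}$$
Unless stated otherwise, $Z_0$ is uniformly distributed on $\mathbb T^{2N}$, which makes the process stationary. The scalar solves
$$\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta,\qquad u(t,x)=\sum_j\gamma_jK(x-Z^j_t),\tag{2}$$
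where $\kappa\ge0$ and $\theta_0\in L^2$ is non-random and has mean zero. The corresponding fluid particle satisfies
$$dX^x_t=u(t,X^x_t)\,dt+\sqrt{2\kappa}\,dB_t,\qquad X^x_0=x.\tag{3}$$
The Brownian motions and $Z_0$ are independent. The solution $\theta_t=S_t\theta_0$ is given by
$$\langle S_t\theta_0,\phi\rangle=\int\theta_0(x)\,\mathrm E_B\overline{\phi(X^x_t)}\,dx,$$
where $\mathrm E_B$ averages over $B$ only. For $\varepsilon=0$ we take this as the definition; by Lemma 2.1 it gives the weak limit of the regularized solutions. Mixing is measured by
$$M_s(t)=\sup_{\theta_0\neq0}\frac{\|S_t\theta_0\|_{H^{-s}}}{\|\theta_0\|_{H^s}},\qquad \|\theta\|_{H^s}^2=\sum_{k\ne0}|k|^{2s}|\langle\theta,e_k\rangle|^2 .$$
Define
$$\Gamma^2=\sum_j\gamma_j^2,\qquad \gamma_*=\max_j|\gamma_j|,\qquad Q^2=\nu^2+\Gamma^2+\gamma_*^2\ln N,\qquad \lambda=\frac{\nu\Gamma^2}{Q^2}.$$

**Theorem 1.1.** *There are absolute constants $C,c>0$ such that the following holds for all $N\ge1$, all intensities, and all $\nu>0$, $\kappa\ge0$, $0\le\varepsilon\le1$, $0<s\le1$, $t\ge0$.*

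*(a) For each $k\neq0$,*
$$\mathrm E|\langle\theta_t,e_k\rangle|^2\le Ce^{-c\lambda t}\|\theta_0\|^2,\qquad\text{and}\qquad \mathrm EM_s(t)^2\le Ce^{-cs\lambda t}.$$

*(b) If $\kappa>0$, then $\mathrm E\|\theta_t\|^2\le C(1+\lambda/\kappa)e^{-c\lambda t}\|\theta_0\|^2$.*

*(c) Conversely, $\mathrm EM_s(t)^2\ge1-C\big((\Gamma^2/\nu+\kappa)t\big)^{1/2}$.*

Suppose that $\kappa=0$ and that all $|\gamma_j|$ are equal, so that $\lambda$ is of order $\min(\nu,\Gamma^2/\nu)$. Define the mixing time as the first $t$ with $\mathrm EM_1(t)^2\le1/2$. If $\nu$ is bounded from below, the mixing time stays bounded as $N\to\infty$ exactly when $\Gamma^2/\nu$ is bounded from below, however $\varepsilon$ depends on $N$. For fixed $\nu$ and $|\gamma_j|=N^{-\alpha}$, it is bounded if $\alpha\le1/2$ and is of order $N^{2\alpha-1}$ if $\alpha\ge1/2$. Thus it is of order one in the white-noise scaling of [12], and of order $N$ in the mean-field scaling.

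The next result concerns individual realizations.

**Theorem 1.2.** *There is an absolute constant $c>0$ such that, for $0<s\le1$, the random variable $D=\sup_{t\ge0}e^{cs\lambda t}M_s(t)$ has the following properties.*

*(a) For fixed $N,\gamma_j,\nu$, the expectation $\mathrm ED$ is bounded uniformly in $\varepsilon,\kappa\in[0,1]$.*

*(b) $D$ is also finite almost surely if $Z_0$ is any fixed configuration of distinct points.*

Since $M_s\le1$, part (a) gives a prefactor with a finite moment of any order $q\geq 1$ if the rate is divided by $q$.

By Theorem 1.1(b), the scalar is dissipated within time $O(|\ln\kappa|)$. For a uniformly Lipschitz field, Gronwall's inequality shows that this order cannot be improved. Singular vortices are faster.

**Theorem 1.3.** *Let $\varepsilon=0$, and fix $N,\gamma_j,\nu$. As $\kappa\downarrow0$:*

*(a) $\mathrm E\|\theta_{t(\kappa)}\|^2\to\|\theta_0\|^2$ for each $\theta_0$, if $t(\kappa)\ll|\ln\kappa|^{1/2}$.*

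*(b) $\mathrm E\|\theta_{t(\kappa)}\|^2\to0$ uniformly in $\|\theta_0\|\le1$, if $t(\kappa)\gg|\ln\kappa|^{1/2}$.*

The square root has the following origin. At distance $d$ from a vortex, a pair of particles is stretched at a rate of order $d^{-2}$. The natural clock is therefore $\int d^{-2}dt$, as in the winding of planar Brownian motion [19]. An approach to distance $e^{-M}$ occurs about once in $M$ units of time, and it advances this clock by about $M^2$. A single approach with $M\sim|\ln\kappa|^{1/2}$ thus carries the pair far beyond the diffusive scale.

Let us indicate how the proofs are arranged. As in [10], the problem reduces to the motion of two particles (Section 2). The usual next step, going back to [2], is to build a Lyapunov function from the linearized flow, and it needs bounds on $\nabla u$ that fail here. We work instead with the Kolmogorov equation of the pair. A hypocoercive approach to this equation, with weights vanishing on the diagonal, was introduced in [17] for a smooth cellular flow. In Section 3 we prove a space-time Poincaré inequality, in the manner of [1] and [7], separately on each dyadic range of separations. The main point is the choice of test functions that makes the constants independent of $N$, of $\varepsilon$, and of the range. In Section 4 these inequalities are summed, and Theorems 1.1 and 1.2 follow.

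Theorem 1.3 is proved in Section 5. Near a vortex, the shape of the triangle formed by the vortex and the two particles is a degenerate diffusion with a small non-degenerate perturbation. Its logarithmic exit time is found with the corrector technique of Khasminskii [16], in the form used for perturbed degenerate diffusions in [14].

We do not determine the optimal rate when $\Gamma\gg\nu$. That question involves the dynamics of the vortices without noise.

## 2. Absence of collisions, and the two-point process

Writing $G$ as a time integral of the heat kernel gives, uniformly in $\varepsilon$ and for $z\ne0$,
$$|G(z)+\ln(|z|+\varepsilon)|\le C,\qquad \Delta G\le C,\qquad |\nabla^mG(z)|\le C(|z|+\varepsilon)^{-m},\quad m=1,2,3.\tag{4}$$
Here $|z|$ is the distance to the origin on $\mathbb T^2$. In particular, $\|G\|+\|K\|_{L^{3/2}}\le C$. The kernel $K$ is odd and divergence-free. For $\varepsilon=0$, in complex notation, $K(z)-i/\bar z$ is smooth near the origin.

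Let $d_t$ be the smallest distance between two of the points $X_t,Z^1_t,\dots,Z^N_t$. The following lemma adapts the argument of [11].

**Lemma 2.1.** *Let $\varepsilon=0$.*

*(a) If $(Z_0,X_0)$ is uniformly distributed, then*
$$\mathrm P\big(\inf_{s\le t}d_s\le a\big)\le C(1+t)/|\ln a|,\qquad 0<a\le1/2,$$
*where $C$ depends on $N,\gamma_j,\nu$ and on an upper bound for $\kappa$.*

*(b) For each initial state with $d_0>0$, almost surely there are no collisions, and the regularized solutions of (1), (3) converge locally uniformly in time to the singular one.*

*Proof.* Regard $Z^0=X$ as a vortex of intensity zero. For $\varepsilon>0$ the drift is smooth and divergence-free, so the uniform distribution is invariant. Let $H=\sum_{i<j}(G(Z^i-Z^j)+C)$, with $C$ chosen to make each term non-negative. Since $K\cdot\nabla G=0$, the drift of $H$ is at most
$$C+C\sum_{i,j,l\ \text{distinct}}|Z^i-Z^j|^{-1}|Z^i-Z^l|^{-1},$$
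which is integrable. Optional stopping gives $\mathrm P(\sup_{s\le t}H\ge m)\le C(1+t)/m$. By (4), this is the bound in (a) for $0<\varepsilon\le a$.

The kernels converge in $C^1$ away from the origin. Hence the regularized solutions converge to the singular one up to its first collision, and (a) follows from Fatou's lemma.

Thus there are no collisions for almost every initial value of $(Z^j-X)_{j\le N}$. This vector is a non-degenerate diffusion with locally bounded drift. By Girsanov's theorem, its law at a time $t>0$, on the event that no collision has occurred, is absolutely continuous. Applying the Markov property at time $t$ and letting $t\downarrow0$ proves (b). ∎

By part (b), the following facts pass from $\varepsilon>0$ to $\varepsilon=0$. The uniform distribution is invariant for the vortices together with any number of particles. Given the path of $Z$, a uniformly distributed particle remains uniformly distributed, and so $S_t$ is a contraction in $L^2$.

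Let $Y_t$ be a second solution of (3), driven by an independent Brownian motion $B'$. Put $z_j=Z^j-Y$, $r=X-Y$, and
$$k_r(z)=K(z)-K(z-r).$$
Then $(z,r)$ is a Markov process on $\mathbb T^{2N}\times\mathbb T^2$ that preserves the Lebesgue measure. Its generator is
$$L=\nu\Delta_z+\kappa(\nabla_x^2+\nabla_y^2)+\sum_ib_i\cdot\nabla_{z_i}+v\cdot\nabla_r,$$
where $\nabla_x=\nabla_r$, $\nabla_y=-\nabla_r-\sum_j\nabla_{z_j}$, and
$$b_i=\gamma_iK(z_i)+\sum_{j\ne i}\gamma_jk_{z_i}(z_j),\qquad v=\sum_j\gamma_jk_r(z_j).\tag{5}$$
Note that $\operatorname{div}_zb=\operatorname{div}_rv=0$. Let $P_t$ be the semigroup of this process. Viewing $e_k$ as a function of $r$, we have
$$\mathrm E|\langle\theta_t,e_k\rangle|^2=\iiint\theta_0(x)\overline{\theta_0(y)}\,(P_te_{-k})(z,x-y)\,dz\,dx\,dy.\tag{6}$$

## 3. The two-point equation on a dyadic range of separations

In this section $\varepsilon>0$, and the constants are absolute. For $n\ge1$, let $A_n=\{2^{-n-1}<|r|<2^{-n+1}\}$, and let $A_0=\{|r|>1/2\}$. We fix $n\ge0$ and write $A=A_n$, $R=2^{-n}$.

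### 3.1. The test functions

In this section, a bar denotes the integral in $z$. For a function $\sigma(z)$, put
$$[\sigma]=\|\sigma\|+\|\nabla\sigma\|+\Big\|\sum_j\nabla_{z_j}\sigma\Big\|.$$

**Lemma 3.1.** *There are $\rho\in(0,1]$, a smooth function $\chi(z)$, and at most six smooth functions $\sigma_a(z)$ with the following properties, for all $r\in A$.*

*(a) $\overline\chi\ge1/2$, $\ \overline{\sigma_a}=0$, $\ \|\sigma_a\|\le C\Gamma\rho$, $\ [\sigma_a]\le C\Gamma$, and $[\chi]\le C$.*

*(b) The divergence-free fields $V_a=\Gamma^{-2}\,\overline{\sigma_av}$ and $U=\overline{\chi v}$ satisfy*
$$|V_a|+R|\nabla V_a|\le CR,\qquad \sum_aV_a\otimes V_a\ge cR^2\,\mathrm{Id},\qquad |U|+R|\nabla U|\le C\Gamma R/\rho .$$

*(c) For every smooth $g(z)$ with $\overline g=0$,*
$$|\overline{g\sigma_av}|+R\,|\overline{g\,b\cdot\nabla\sigma_a}|\le C\Gamma QR\,\|\nabla g\|,\qquad |\overline{g\chi v}|+R\,|\overline{g\,b\cdot\nabla\chi}|\le C\Gamma R\rho^{-1}\|\nabla g\|.$$

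*Proof.* Take large absolute constants $C_0\geq4$ and then $C_1$, and put
$$R'=\max(R,\varepsilon),\qquad\Lambda=C_1N^4,\qquad\rho=\min\big(1,\max(C_0R',\Lambda^{-1/2})\big).$$
We write $\|\cdot\|_{-1}$ for the seminorm $\|\cdot\|_{H^{-1}}$ on $\mathbb T^2$.

*Step 1: functions of one vortex.* We construct smooth mean-zero functions $w=w_a$ on $\mathbb T^2$ such that
$$\|w\|_\infty+\rho^{-1}\|w\|+\|\nabla w\|+\|K\cdot\nabla w\|_{-1}\le C,\qquad\|k_rw\|_{-1}\le CR\sqrt{1+\ln N},\tag{7}$$
and such that the fields
$$V^0_a(r)=\int k_rw_a=(K*w_a)(r)-(K*w_a)(0)$$
satisfy the bounds claimed for $V_a$ in (b).

Suppose that $\rho=1$, so that $R'\ge1/C_0$. Take $\cos(k\cdot z)$ and $\sin(k\cdot z)$ with $k=(1,0),(0,1),(1,1)$. Either $R\geq1/C_0$ or $|\nabla K|\le C$, so $\|k_r\|_{L^{3/2}}\le CR$. Thus (7) follows from the embedding $L^{3/2}\subset H^{-1}$. The upper bounds on $V_a^0$ are clear, and
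$$\sum_aV^0_a\otimes V^0_a\ge c\sum_k|e_k(r)-1|^2\,k^\perp\otimes k^\perp .$$
Any two of the three vectors $k$ form a basis of $\mathbb Z^2$. Hence $|e_k(r)-1|\ge c|r|$ for at least two of them, which gives the lower bound.

Suppose that $\rho<1$. Multiply $\operatorname{Re}z^2$ and $\operatorname{Im}z^2$ by a fixed smooth function of $|z|/\rho$ that equals one on $[0,1]$ and vanishes on $[2,\infty)$. Call the products $\Psi_1,\Psi_2$, and let $w_a=-\Delta\Psi_a$. The polynomials are harmonic, so $w$ is supported in $\{\rho\le|z|\le2\rho\}$, and $|\nabla^mw|\le C\rho^{-m}$ for $m\le2$. Hence $\|K\cdot\nabla w\|_{-1}\le\|Kw\|\le C$ and $|k_rw|\le CR\rho^{-2}$. Use the $L^1$ norm of $k_rw$ for frequencies up to $1/\rho$ and its $L^2$ norm for the others. This gives
$$\|k_rw\|_{-1}^2\le CR^2\ln(2/\rho)\le CR^2(1+\ln N),$$
and (7) is proved.

Further, $K*w_a=-(2\pi)^{-1}\nabla^\perp e^{\varepsilon^2\Delta}\Psi_a$, and the Hessians of $e^{\varepsilon^2\Delta}\Psi_a$ and $\Psi_a$ differ by at most $C\varepsilon^2/\rho^2\le C/C_0^2$. For $r\in A$, the vectors $\nabla^\perp\Psi_1(r)$ and $\nabla^\perp\Psi_2(r)$ are orthogonal and have length $2|r|$. The bounds on $V^0_a$ follow if $C_0$ is large.

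*Step 2: removing close encounters.* We construct a smooth $\zeta:\mathbb T^2\to[0,1]$ and a mean-zero field $\tilde k_r$ such that
$$K\cdot\nabla\zeta=0,\qquad \zeta=1\ \text{on}\ \operatorname{supp}w,\qquad\tilde k_r=k_r\ \text{on}\ \operatorname{supp}\zeta,\qquad\|\tilde k_r\|_{-1}\le CR/\rho.\tag{8}$$
If $R'\ge e^{-3\Lambda}$, take $\zeta\equiv1$ and $\tilde k_r=k_r$. The Fourier series of $G$ gives
$$\|k_r\|_{-1}^2=\|G-G(\cdot-r)\|^2\le CR^2\ln(2/R')\le CR^2/\rho^2 .$$

If $R'<e^{-3\Lambda}$, then $\rho=\Lambda^{-1/2}$. Let $\zeta$ be a fixed smooth function of $G/\Lambda$ that equals one for $G\le\Lambda$ and zero for $G\ge2\Lambda$. By (4), $\zeta=0$ for $|z|\le ce^{-2\Lambda}$ and $\zeta=1$ for $|z|\ge Ce^{-\Lambda}$. In between,
$$|\nabla\zeta|\le\frac C{\Lambda|z|}\le\frac C{|z|\,|\ln|z||},\qquad\text{so that}\qquad\|\nabla\zeta\|^2\le C/\Lambda.\tag{9}$$
Define $\tilde k_r$ in the same way as $k_r$, with $G$ replaced by $\tilde G=\min(G,2\Lambda+1)$. On $\operatorname{supp}\zeta$ we have $|G(z-r)-G(z)|\le Ce^{-\Lambda}<1$, so $\tilde k_r=k_r$ there. Also $\|\tilde k_r\|_{-1}\le|r|\,\|\nabla\tilde G\|\le CR\sqrt\Lambda$. This proves (8).

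*Step 3: proof of (a) and (b).* Put
$$\chi=\prod_j\zeta(z_j),\qquad\omega=\sum_j\gamma_jw(z_j),\qquad\sigma=\omega\chi,$$
with the index $a$ omitted. Let $p=\int\zeta$; then $\overline\chi=p^N\ge1/2$. Functions of different $z_j$ with mean zero are orthogonal, so $\|\omega\|\le C\Gamma\rho$ and $[\omega]\le C\Gamma$. Moreover, $\|\omega\|_\infty\le C\Gamma\sqrt N$ and $\sum_j\|\nabla_{z_j}\chi\|\le CN\Lambda^{-1/2}\le C/N$.

Since $\int w\zeta=\int w=0$, we have $\overline\sigma=0$ and $V_a=p^{N-1}V^0_a$. This proves (a) and the bounds on $V_a$. Finally,
$$U(r)=p^{N-1}\Big(\sum_j\gamma_j\Big)\big((K*\zeta)(r)-(K*\zeta)(0)\big).$$
This vanishes if $\zeta\equiv1$. Otherwise $|K*\nabla\zeta|\le C$ on $\{|r|\le2R\}$ by (9), and $|\sum\gamma_j|\le\Gamma\sqrt N\le\Gamma/\rho$.

*Step 4: proof of (c).* Let $h=g\chi$. Recall the two-dimensional Hardy inequality
$$\int_{|z|<1/2}\frac{\phi^2}{|z|^2\ln^2|z|}\le C\|\nabla\phi\|^2$$
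for mean-zero $\phi$ on $\mathbb T^2$. Apply it in the variable $z_j$ to $g$ minus its mean in $z_j$. By (9),
$$\|g\nabla_{z_j}\chi\|^2\le C\|\nabla_{z_j}g\|^2+C\Lambda^{-1}\|g\|^2 .$$
Summing in $j$ and using $\|g\|\le\|\nabla g\|$, we get $\|h\|+\|\nabla h\|\le C\|\nabla g\|$. Consequently, if each $a_j(z)$ has mean zero in $z_j$, then
$$\Big|\int h\sum_ja_j\,dz\Big|\le C\|\nabla g\|\Big(\sum_j\|a_j\|_{(j)}^2\Big)^{1/2},\tag{10}$$
where $\|\cdot\|_{(j)}$ is the $H^{-1}$ seminorm in $z_j$ followed by the $L^2$ norm in the other variables.

Taking $a_j=\gamma_j\tilde k_r(z_j)$ gives the bound on $\overline{g\chi v}$. Next,
$$g\sigma v=h\sum_j\gamma_j\tilde k_r(z_j)\big(\omega-\gamma_jw(z_j)\big)+h\sum_j\gamma_j^2\,(k_rw)(z_j).$$
By (8) and (10), the first sum contributes at most $C\Gamma(R/\rho)(\Gamma\rho)\|\nabla g\|$. In the second sum, separate the mean $V^0$ of $k_rw$ and use (7) and (10). Its contribution is at most
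$$CR\big(\Gamma^2+\Gamma\gamma_*\sqrt{1+\ln N}\big)\|\nabla g\|\le C\Gamma QR\|\nabla g\|.$$

We turn to the terms containing $b$. By (5) and (8),
$$|b\cdot\nabla\chi|\le\sum_i\sum_{j\ne i}|\gamma_j|\,|k_{z_i}(z_j)|\,|\nabla\zeta(z_i)|.$$
Integrate first in $z_j$, using $\|k_{z_i}\|_{L^{3/2}}\le C$ and $H^1\subset L^3$. We obtain
$$\int|g|\,|b\cdot\nabla\chi|\,dz\le C\Gamma N^{3/2}\Lambda^{-1/2}\|\nabla g\|\le C\Gamma N^{-1/2}\|\nabla g\|.$$
This bounds $\overline{g\,b\cdot\nabla\chi}$ as required, and it bounds $\overline{g\omega\,b\cdot\nabla\chi}$ by $C\Gamma^2\|\nabla g\|$.

It remains to estimate $\overline{h\,b\cdot\nabla\omega}$. We have
$$b\cdot\nabla\omega=\sum_j\gamma_j^2(K\cdot\nabla w)(z_j)+\sum_j\gamma_j\sum_{i\ne j}\gamma_i\,k_{z_i}(z_j)\cdot\nabla w(z_i).$$
In both sums, the $j$-th term has mean zero in $z_j$. Since $K$ is divergence-free, $k_{z_i}(z_j)\cdot\nabla w(z_i)$ also has mean zero in $z_i$. For fixed $j$, these functions are therefore orthogonal with respect to $\|\cdot\|_{(j)}$, and each has norm at most $2\|G\|\|\nabla w\|\le C$. Now (7) and (10) give $|\overline{h\,b\cdot\nabla\omega}|\le C\Gamma^2\|\nabla g\|$. ∎

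### 3.2. A space-time Poincaré inequality

Let $F$ be a smooth real solution of $\partial_tF=LF$. Put $f=\overline F$, $g=F-f$, and
$$\mathcal D(F,H)=\int\big(\nu\nabla_zF\cdot\nabla_zH+\kappa\nabla_xF\cdot\nabla_xH+\kappa\nabla_yF\cdot\nabla_yH\big)\,dz,\qquad\mathcal D=\mathcal D(F,F).$$
Thus $\overline{g^2}\le\overline{|\nabla_zg|^2}\le\mathcal D/\nu$ and $\kappa|\nabla f|^2\le\mathcal D$. Let $f_A(t)$ be the average of $f(t,\cdot)$ over $A$. We will use the inequality $\lambda\le\min(\nu,\Gamma,\Gamma^2/\nu)$.

**Lemma 3.2.** *If $\kappa\le\lambda R^2$, then, for each time interval $I$ of length $1/\lambda$,*
$$\int_I\int_A(f-f_A)^2\le\frac C\lambda\int_I\int_A\mathcal D .$$

*Proof.* Let $T=\rho/\Gamma\le1/\lambda$. We can cover $I$ by subintervals of length $T$ with multiplicity at most two, so we may assume that $|I|=T$. Below, integrals and norms are over $I\times A$, and $\mathcal E^2=\iint\mathcal D$. For $\phi\in H^1_0(I\times A)$, put
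$$\|\phi\|_*=T\|\partial_t\phi\|+R\|\nabla\phi\|\ \ge\ \|\phi\|.$$
Multiply the equation by $\phi(t,r)\sigma(z)$ and integrate by parts. Since $\overline{b\cdot\nabla\sigma}=0$,
$$\iint f\,\big(\overline\sigma\,\partial_t\phi-\overline{\sigma v}\cdot\nabla\phi\big)=\iint\Big(-\overline{g\sigma}\,\partial_t\phi+\overline{g\sigma v}\cdot\nabla\phi+\overline{g\,b\cdot\nabla\sigma}\,\phi+\mathcal D(F,\phi\sigma)\Big).\tag{11}$$
As $\kappa\le\nu R^2$, the last term contributes at most $C\nu^{1/2}[\sigma]\,\mathcal E\|\phi\|_*$.

Take $\sigma=\sigma_a$. By Lemma 3.1, the right-hand side of (11) is bounded by
$$C\big(\Gamma\rho T^{-1}+\Gamma Q+\Gamma\nu\big)\nu^{-1/2}\mathcal E\|\phi\|_*\le C\Gamma^2\lambda^{-1/2}\mathcal E\|\phi\|_* .$$
The left-hand side equals $-\Gamma^2\iint f\operatorname{div}(V_a\phi)$. By Lemma 3.1(b), each vector field $J\in H^1_0(I\times A)$ can be written as
$$RJ=\sum_aV_a\phi_a,\qquad \phi_a=R\,V_a\cdot\Big(\sum_{a'}V_{a'}\otimes V_{a'}\Big)^{-1}J,\qquad\|\phi_a\|_*\le C\|J\|_* .$$
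Therefore
$$R\,\Big|\iint f\operatorname{div}J\Big|\le C\lambda^{-1/2}\mathcal E\|J\|_*.\tag{12}$$

Now take $\sigma=\chi$ and multiply (11) by $T$. The right-hand side is bounded by
$$C\big(\nu^{-1/2}+T\Gamma\rho^{-1}\nu^{-1/2}+T\nu^{1/2}\big)\mathcal E\|\phi\|_*\le C\lambda^{-1/2}\mathcal E\|\phi\|_* .$$
The term containing $U$ obeys the same bound, by (12) with $J=TU\phi/R$. Since $\overline\chi\ge1/2$,
$$T\,\Big|\iint f\,\partial_t\phi\Big|\le C\lambda^{-1/2}\mathcal E\|\phi\|_*.\tag{13}$$

By Bogovskii's theorem ([15], Section III.3), a mean-zero $L^2$ function on a bounded connected Lipschitz domain is the divergence of an $H^1_0$ field whose norm is at most a constant times that of the function. After rescaling, $I\times A$ is one of two fixed domains. (For $n=0$ it lies in $\mathbb R\times\mathbb T^2$, and we apply the theorem on finitely many overlapping Euclidean pieces.)

Let $f_0$ be the average of $f$ over $I\times A$. We obtain $\phi,J\in H_0^1$ with
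$$T\partial_t\phi+R\operatorname{div}J=f-f_0,\qquad\|\phi\|_*+\|J\|_*\le C\|f-f_0\|.$$
Then (12) and (13) give $\|f-f_0\|\le C\lambda^{-1/2}\mathcal E$. It remains to note that $\|f-f_A\|\le\|f-f_0\|$. ∎

## 4. Decay of the two-point semigroup, and the rate of mixing

**Theorem 4.1.** *There are absolute constants $C,c>0$ such that, for all values of the parameters and each mean-zero $F_0\in L^2(\mathbb T^{2N}\times\mathbb T^2)$,*
$$\|P_tF_0\|\le Ce^{-c\lambda t}\|F_0\|.$$

*Proof.* We may assume that $F_0$ is smooth and real. We may also assume that $\varepsilon,\kappa>0$, since we can then let $\kappa\downarrow0$ and use Lemma 2.1 to let $\varepsilon\downarrow0$. Let $F_t=P_tF_0$ and $|I|=1/\lambda$. We claim that
$$\int_I\|f\|^2dt\le\frac C\lambda\int_I\int_{\mathbb T^2}\mathcal D.\tag{14}$$
If $\kappa\ge\lambda$, this is the Poincaré inequality in $r$.

Otherwise, let $n_0$ be the largest $n$ with $\kappa\le\lambda4^{-n}$, and redefine $A_{n_0+1}$ to be the disc $\{|r|<2^{-n_0}\}$. The conclusion of Lemma 3.2 holds on this disc by the ordinary Poincaré inequality. Put $\delta_n=\|f-f_{A_n}\|_{L^2(A_n)}$ for $n\le n_0+1$. The area of $A_n\cap A_{n+1}$ is of order $4^{-n}$, so
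$$|f_{A_n}-f_{A_{n+1}}|\le C2^n(\delta_n+\delta_{n+1}).$$
Hence $\|f-f_{A_0}\|_{L^2(A_n)}\le C\sum_{m\le n}2^{m-n}\delta_m$. Since $f$ has mean zero, Young's inequality gives
$$\|f\|^2\le\|f-f_{A_0}\|^2\le C\sum_n\delta_n^2 .$$
The sets $A_n$ have bounded overlap, so Lemma 3.2 yields (14).

Since $\lambda\le\nu$, (14) also holds with $F$ in place of $f$. Combining this with $\frac d{dt}\|F_t\|^2=-2\int\mathcal D\,dr$, we obtain
$$\|F_{t+1/\lambda}\|^2\le C\big(\|F_t\|^2-\|F_{t+1/\lambda}\|^2\big).$$
The theorem follows by iteration. ∎

*Proof of Theorem 1.1.* (a) The first inequality follows from (6) and Theorem 4.1. Put
$$m(t)^2=\sum_{k,l\ne0}|k|^{-8}|l|^{-8}|\langle S_te_l,e_k\rangle|^2 .$$
Then $\mathrm Em(t)^2\le Ce^{-c\lambda t}$ and $M_4\le m$. Interpolation with $M_0\le1$ gives $M_s\le m^{s/4}$, and the second inequality follows from Jensen's inequality.

(b) For $\varepsilon>0$,
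$$\frac d{dt}\|\theta_t\|^2=-2\kappa\|\nabla\theta_t\|^2\le-2\lambda\|\theta_t\|^2+2\lambda\sum_{0<|k|^2<\lambda/\kappa}|\langle\theta_t,e_k\rangle|^2 .$$
Take expectations, use (a), and integrate. The case $\varepsilon=0$ follows from Fatou's lemma.

(c) Let $|k|=1$. By (6), $\mathrm EM_s(t)^2\ge\mathrm E|\langle S_te_k,e_k\rangle|^2\ge1-\|H_t\|$, where $H_t=P_te_k-e_k$. It suffices to bound $\|H_t\|$ for $\varepsilon>0$. Since $\|k_r\|_{-1}\le C$,
$$|\langle Le_k,H_t\rangle|\le C\Gamma\|\nabla_zH_t\|+2\kappa\|\nabla_rH_t\|.$$
The energy identity for $\partial_tH=LH+Le_k$ now gives $\frac d{dt}\|H_t\|^2\le C(\Gamma^2/\nu+\kappa)$. ∎

*Proof of Theorem 1.2.* We have $|S_te_l|\le1$ and $\|u\|_{L^1}\le C\sum|\gamma_j|$. By (2), the function $t\mapsto\langle S_te_l,e_k\rangle$ is Lipschitz with constant $C(\sum|\gamma_j|+\kappa)|k|^2$. This persists for $\varepsilon=0$. Thus $m$ is bounded and Lipschitz, with non-random constants.

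Let $\beta=c\lambda/2$, with $c$ from Theorem 4.1. Differentiating $e^{\beta t}m^3$, we find
$$\sup_te^{\beta t}m(t)^3\le C'\Big(1+\int_0^\infty e^{\beta t}m(t)^2dt\Big),\tag{15}$$
where $C'$ depends only on $N,\gamma_j,\nu$ and an upper bound for $\kappa$. Taking expectations and using $M_s\le m^{s/4}$ proves (a).

Now let $Z_0$ be fixed. Condition on the path of $Z$ up to time one, and recall that uniformly distributed particles remain uniform. By the Markov property, the conditional expectation of $\int_1^\infty e^{\beta t}m^2dt$ is at most $Ce^\beta\Theta(Z_1)$, where
$$\Theta(Z)=\int_0^\infty e^{\beta t}\sum_{k\ne0}|k|^{-8}\iint|P_te_k|(Z-y,x-y)\,dx\,dy\,dt .$$
By Theorem 4.1, $\Theta$ is integrable. The law of $Z_1$ is absolutely continuous by Girsanov's theorem, so $\Theta(Z_1)<\infty$ almost surely. Part (b) follows from (15). ∎

## 5. The time it takes two particles to separate

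In this section $\varepsilon=0$, $\kappa$ is small, and $\ell=|\ln\kappa|$. Constants may depend on $N,\gamma_j,\nu$.

The time reversal of the stationary process (1) is the same system with intensities $-\gamma_j$. Therefore $S_t$ has the same law as the adjoint $S_t^*$ of that system. This is immediate for the regularized kernel, and it passes to the limit since all the matrix elements converge. By translation invariance,
$$\mathrm E\|S_t^*\theta_0\|^2=\mathrm E\,\theta_0(X_t)\overline{\theta_0(Y_t)}=\sum_{k\ne0}|\langle\theta_0,e_k\rangle|^2\,\mathrm Ee_k(r_t),$$
where $X_0=Y_0$ is uniform and independent of $Z_0$. The intensities are arbitrary, so Theorem 1.3 follows from the next statement.

**Theorem 5.1.** *Let $r_0=0$, and let the initial value of $z$ be uniformly distributed. As $\kappa\downarrow0$:*

*(a) $r_{t(\kappa)}\to0$ in probability, if $t(\kappa)\ll\sqrt\ell$.*

*(b) $\sup_{k\ne0}|\mathrm Ee_k(r_{t(\kappa)})|\to0$, if $t(\kappa)\gg\sqrt\ell$.*

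We assume that $\gamma_1\ne0$. A state $(z,r)$ is called *$d$-separated* if all the distances $|z_i-z_j|$ ($i\ne j$), $|z_j|$, and $|z_j-r|$ are at least $d$. No condition is placed on $|r|$.

### 5.1. Behavior of the pair near a vortex

Fix $\eta\in(0,1)$. In Sections 5.1 and 5.2, constants may also depend on $\eta$. Put $\xi=r/z_1\in\mathbb C$. For a small $\delta\ll\eta$, let
$$\mathcal O=\{|z_i-z_j|\ge\eta/8\ \text{for}\ i\ne j,\quad 0<|z_1|\le\delta,\quad|\xi|\le\delta\}.$$
On this set, (5) gives
$$b_1=\frac{i\gamma_1}{\bar z_1}+O(|z_1|),\qquad v=i\gamma_1\Big(\frac1{\bar z_1}-\frac1{\bar z_1-\bar r}\Big)+O(|r|).\tag{16}$$
The first formula does not need the restriction on $\xi$. The function $\xi$ is holomorphic in each of $Z^1,X,Y$. Hence, on functions of $\xi$, the operator $\mathcal L=|z_1|^2L$ has the form
$$\mathcal L=\big(\nu|\xi|^2+\kappa(1+|1-\xi|^2)\big)\Delta_\xi+\big(-i\gamma_1(\xi+\bar\xi)+O(\delta|\xi|)\big)\cdot\nabla_\xi.\tag{17}$$

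**Lemma 5.2.** *If $\delta$ is sufficiently small, there is a $C^2$ function $V(\xi)$ such that $|V|\le C\ell$ and $\mathcal LV\ge c$ on $\mathcal O$.*

*Proof.* Let $\alpha=\arg\xi$ and $a(\alpha)=-\gamma_1(1+\cos2\alpha)$. The field $-i\gamma_1(\xi+\bar\xi)$ changes $\alpha$ at the rate $a$ and $\ln|\xi|$ at the rate $-a'/2$.

Let $\pi>0$ be the invariant density of $\nu\partial_\alpha^2+a\partial_\alpha$ on the circle. It is not constant, because $a$ is not. The function $\nu\pi'-a\pi$ is constant. Multiplying it by $\pi'/\pi$ and integrating, we get
$$\mu:=-\frac12\int a'\pi=\frac\nu2\int\frac{(\pi')^2}\pi>0,$$
a special case of the Fisher information formula of [5]. By the Fredholm alternative, there is a smooth $\varphi$ with $\nu\varphi''+a\varphi'-a'/2=\mu$.

Put $U=\ln(|\xi|/\sqrt\kappa)+\varphi(\alpha)$. By (17), for small $\delta$,
$$\mathcal LU\ge\mu/2-C_2\kappa/|\xi|^2 .$$
Since $|\nabla U|\ge1/|\xi|$, each smooth convex increasing $\Phi$ satisfies
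$$\mathcal L\Phi(U)\ge\Phi'(U)\big(\mu/2-C_2\kappa/|\xi|^2\big)+\Phi''(U)\,\kappa/|\xi|^2 .$$
Choose $u_0$, independent of $\kappa$, so that $C_2\kappa/|\xi|^2\le\mu/4$ when $U\ge u_0$. Take $\Phi(u)=e^{(C_2+3)u}$ for $u\le u_0$, with $\Phi$ linear for $u\ge u_0+1$. Then $\Phi(U)$ is $C^2$, including at $\xi=0$, and $\mathcal L\Phi(U)\ge\mu\Phi'(U)/4$.

Let $\psi$ be smooth, compactly supported, and equal to $|\cdot|^2$ near the origin. By (17), $\mathcal L(\psi(\xi/\sqrt\kappa))$ is bounded uniformly in $\kappa$, and it is at least one for $|\xi|\le c\sqrt\kappa$. For $|\xi|\ge c\sqrt\kappa$, the quantity $\Phi'(U)$ is bounded from below. Thus $V=\Phi(U)+c'\psi(\xi/\sqrt\kappa)$ has the required properties if $c'>0$ is small. ∎

### 5.2. Smoothing of the distribution during a close encounter

The next lemma uses the noise of the vortices, so its bounds do not deteriorate as $\kappa\downarrow0$.

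**Lemma 5.3.** *For each $C_3$ there are $C,c>0$ and $h\in(0,1)$ with the following property. Suppose that the initial state is $d$-separated, $d\le1$, and $\|(\partial_{z_1}v)^{-1}\|\le C_3d^2$ at this state. Then the law of $(z,r)$ at time $hd^2$ dominates a measure with mass at least $c$ and density at most $Cd^{-2N-2}$.*

*Proof.* Rescale space by $d$ and time by $d^2$. By (4), the drift is then bounded in $C^2$ on a neighborhood of fixed size of the initial state. The matrix $\mathcal M=\partial_{z_1}v$ at this state satisfies $\|\mathcal M^{-1}\|\le C_3$. Only paths that stay in the neighborhood will be used, so we may assume that the drift is bounded everywhere.

First suppose that $b$ is replaced by zero. Write $W^1_t=\widetilde W_t+\mathsf g\sin(\pi t/h)$ on $[0,h]$, where $\mathsf g$ is a non-degenerate Gaussian vector independent of $\widetilde W$. Let $E$ be the event that $\mathsf g,\widetilde W,W^2,\dots,W^N,B,B'$ are all bounded by $\sqrt h$ on $[0,h]$. Its probability is a positive constant. On $E$, the process stays within $C\sqrt h$ of its initial state.

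The endpoint $z(h)$ does not depend on $\mathsf g$ and has a bounded density. The variational equation for $r$ gives, on $E$,
$$\partial r(h)/\partial\mathsf g=\sqrt{2\nu}\,(2h/\pi)\big(\mathcal M+O(\sqrt h)\big).$$
Fix a small $h$. Then $\mathsf g\mapsto r(h)$ is injective on the disc $|\mathsf g|\le\sqrt h$, with Jacobian bounded from below. Hence the law of $(z(h),r(h))$, restricted to $E$, has a bounded density.

Restoring $b$ multiplies the law on paths by a Girsanov density whose logarithm is bounded in $L^1$. Intersect $E$ with the event that this logarithm is at most a large constant in absolute value. The mass and the density then change by bounded factors. Scaling back proves the lemma. ∎

**Lemma 5.4.** *For each $\eta$-separated initial state, the law of $(z,r)$ at time $3$ dominates a measure with mass at least $c/\sqrt\ell$ and density at most $e^{C\sqrt\ell}$.*

*Proof.* Call a state *regular* if it satisfies the assumptions of Lemma 5.3 with a suitable fixed $C_3$ and some $d\ge e^{-C\sqrt\ell}$. The Lebesgue measure is invariant, so upper bounds on densities persist in time. By the strong Markov property, it is enough to reach a regular state before time $2$ with probability at least $c/\sqrt\ell$.

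We have $\partial_{z_1}v=\gamma_1(\nabla K(z_1)-\nabla K(z_1-r))$. On $\mathcal O$, up to an error $O(|r|)$, this is an anticonformal map of norm $|\gamma_1||z_1|^{-2}|1-(1-\xi)^{-2}|$. Therefore, for small $\delta$, a state in $\mathcal O$ with $|\xi|=\delta$ and $|z_1|\ge e^{-C\sqrt\ell}$ is regular, with $d=|z_1|/2$.

*Step 1: bringing the first vortex near the pair.* Join $z_1$ to a point of modulus $\delta^4$ if $|r|>\delta^3$, and to a point of modulus $\delta/4$ otherwise. Use a path of bounded length that stays at distance at least $\delta^4/2$ from $0,r,z_2,\dots,z_N$.

With probability bounded from below, $\sqrt{2\nu}\,W^1$ follows the increments of this path to within $\delta^5$ during a short fixed time, while the other noise terms stay below $\delta^5$. The drift is bounded near the path, and we choose the time so short that it contributes less than $\delta^5$.

If $|r|>\delta^3$, the resulting state is regular. Indeed, both singular values of $\nabla K(z_1)$ are of order $\delta^{-8}$, while $\nabla K(z_1-r)=O(\delta^{-6})$. So we may restart the clock at a state where $|\xi|<\delta$, the vortices are at least $\eta/2$ apart, and
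$$s:=\ln(\delta/|z_1|)\in[1,2].$$

*Step 2: a close approach.* Let $M=C_4\sqrt\ell$, where $C_4$ will be large. Let $\chi\in[0,1]$ be a smooth function of $t$ and the differences $z_i-z_j$. We take it equal to one when $t=0$ and the vortices are at least $\eta/2$ apart, and equal to zero when $t\ge1/2$ or two vortices are within $\eta/4$. Let $\tau$ be the first time when $\chi=0$, $s=0$, or $s=2M$.

Before $\tau$, the differences $z_i-z_j$ have bounded drift. The singular part of $b_1$ in (16) is orthogonal to $z_1$. Thus, for small $\delta$,
$$Ls=O(1),\qquad L|z_1|\ge\frac\nu{2|z_1|},\qquad(\partial_t+L)(\chi s)\ge-\frac{C_5}{|z_1|},$$
where $C_5$ does not depend on $\delta$. Hence $\chi s+2C_5|z_1|/\nu$, stopped at $\tau$, is a bounded submartingale. For small $\delta$, optional stopping gives
$$2M\,\mathrm P(s_\tau=2M,\ \chi_\tau>0)\ge1-2C_5\delta/\nu\ge1/2 .$$

*Step 3: stretching.* Suppose that this event occurs. If $|\xi|$ has reached $\delta$ by time $\tau$, a regular state has been visited. Otherwise, let $\tau'$ be the first time after $\tau$ when one of the following happens:

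(i) $|\xi|=\delta$;

(ii) $s=M$ or $s=3M$;

(iii) two vortices are at distance $\eta/8$, or $t=\tau+1/2$.

Below, expectations are conditional on the past at time $\tau$. By Lemma 5.2 and Itô's formula,
$$\mathrm E\int_\tau^{\tau'}|z_1|^{-2}dt\le C\ell.\tag{18}$$
The quadratic variation of $s$ is $2(\nu+\kappa)$ times this integral, and the drift of $s$ is bounded. Hence $\mathrm E(s_{\tau'}-2M)^2\le C\ell$, and (ii) has probability at most $1/4$ if $C_4$ is large.

By (18), we also have $\mathrm E(\tau'-\tau)\le C\ell e^{-2M}\to0$. The differences $z_i-z_j$ have bounded drift and diffusion coefficients, so the probability of (iii) tends to zero. Thus (i) has probability at least $1/2$, and in that case the state is regular. ∎

### 5.3. Proof of Theorem 5.1

(a) Let $a=e^{-\sqrt\ell}$ and $t=t(\kappa)$. By Lemma 2.1, with probability tending to one, all $|z_j|$ stay above $a$ on $[0,t]$. The process $z$ is stationary, so
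$$\mathcal I=\int_0^t\sum_j|z_j|^{-2}\mathbf 1_{\{|z_j|\ge a\}}\,dt'$$
has expectation at most $Ct\sqrt\ell=o(\ell)$. As long as $|r|\le a/2$, we have $|v|\le C|r|\sum_j|z_j|^{-2}$. Gronwall's inequality then gives
$$|r|\le\sqrt{2\kappa}\,e^{C\mathcal I}\sup_{[0,t]}|B-B'| .$$
With probability tending to one, the right-hand side is less than $\kappa^{1/4}<a/2$. The estimate therefore holds on all of $[0,t]$.

(b) Fix $\eta$, and let $C_\eta,c_\eta$ be the constants of Lemma 5.4. Write $P_3=P'+P''$, where the density of $P''$ is that of the absolutely continuous part of the kernel $P_3$, truncated at the level $e^{C_\eta\sqrt\ell}$. Both kernels are non-negative, and $P''$ has mass at least $c_\eta/\sqrt\ell$ at each $\eta$-separated state.

Let $\pi_0$ be the initial law, let $\pi_n=\pi_0(P')^n$, and let $q_n$ be the mass of $\pi_n$. Each of $(Z_t,X_t)$ and $(Z_t,Y_t)$ is uniformly distributed, and $\pi_n\le\pi_0P_{3n}$. Hence $\pi_n$ gives mass at most $C\eta^2$ to the states that are not $\eta$-separated, with $C$ independent of $\eta$. It follows that
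$$q_{n+1}\le q_n-c_\eta\ell^{-1/2}(q_n-C\eta^2),\qquad\text{so}\qquad q_n\le C\eta^2+e^{-c_\eta n/\sqrt\ell}.$$
By invariance of the Lebesgue measure, $\pi_0P_{3n}-\pi_n$ has density at most $ne^{C_\eta\sqrt\ell}$. Take $n=\lfloor t/6\rfloor$ and apply Theorem 4.1 to $e_k$ on the remaining time interval. We obtain
$$\sup_{k\ne0}|\mathrm Ee_k(r_t)|\le C\eta^2+e^{-c_\eta n/\sqrt\ell}+Cn\,e^{C_\eta\sqrt\ell-c\lambda t/2}.$$
If $t\gg\sqrt\ell$, the last two terms tend to zero. Since $\eta$ is arbitrary, this proves Theorem 5.1, and with it Theorem 1.3. ∎

## References

[1] D. Albritton, S. Armstrong, J.-C. Mourrat, M. Novack, *Variational methods for the kinetic Fokker–Planck equation*, Anal. PDE 17 (2024).

[2] P. Baxendale, D. Stroock, *Large deviations and stochastic flows of diffeomorphisms*, Probab. Theory Related Fields 80 (1988).

[3] J. Bedrossian, A. Blumenthal, S. Punshon-Smith, *Almost-sure enhanced dissipation and uniform-in-diffusivity exponential mixing for advection-diffusion by stochastic Navier–Stokes*, Probab. Theory Related Fields 179 (2021).

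[4] J. Bedrossian, A. Blumenthal, S. Punshon-Smith, *Almost-sure exponential mixing of passive scalars by the stochastic Navier–Stokes equations*, Ann. Probab. 50 (2022).

[5] J. Bedrossian, A. Blumenthal, S. Punshon-Smith, *A regularity method for lower bounds on the Lyapunov exponent for stochastic differential equations*, Invent. Math. 227 (2022).

[6] A. Blumenthal, M. Coti Zelati, R. Gvalani, *Exponential mixing for random dynamical systems and an example of Pierrehumbert*, Ann. Probab. 51 (2023).

[7] Y. Cao, J. Lu, L. Wang, *On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics*, Arch. Ration. Mech. Anal. 247 (2023).

[8] A. Chorin, *Numerical study of slightly viscous flow*, J. Fluid Mech. 57 (1973).

[9] W. Cooperman, K. Rowan, *Exponential scalar mixing for the 2D Navier–Stokes equations with degenerate stochastic forcing*, arXiv:2408.02459.

[10] D. Dolgopyat, V. Kaloshin, L. Koralov, *Sample path properties of the stochastic flows*, Ann. Probab. 32 (2004).

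[11] D. Dürr, M. Pulvirenti, *On the vortex flow in bounded domains*, Comm. Math. Phys. 85 (1982).

[12] F. Flandoli, *Weak vorticity formulation of 2D Euler equations with white noise initial condition*, Comm. Partial Differential Equations 43 (2018).

[13] N. Fournier, M. Hauray, S. Mischler, *Propagation of chaos for the 2D viscous vortex model*, J. Eur. Math. Soc. 16 (2014).

[14] M. Freidlin, L. Koralov, *Perturbations of parabolic equations and diffusion processes with degeneration: boundary problems, metastability, and homogenization*, Ann. Probab. 51 (2023).

[15] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.

[16] R. Z. Khasminskii, *Necessary and sufficient conditions for the asymptotic stability of linear stochastic systems*, Theory Probab. Appl. 12 (1967).

[17] V. Navarro-Fernández, C. Seis, *Exponential mixing by random cellular flows*, arXiv:2502.17273.

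[18] Y. Shi, *Exponential mixing for the randomized two-vortex model*, arXiv:2611.12535.

[19] F. Spitzer, *Some theorems concerning 2-dimensional Brownian motion*, Trans. Amer. Math. Soc. 87 (1958).
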